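# A short proof of the Buchholz–Roberts theorem on charges in a light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz and Roberts proved that the simple hypercone localized charges of a local quantum theory in a light cone form an Abelian group and obey Bose or Fermi statistics. They also proved that the covariant charges form a subgroup and have positive energy. We give a shorter proof of all these statements under the same hypotheses. The main new point is that lightlike translations in a charged representation are strong limits of unitary conjugates of the vacuum translations.

## 1. Previous work and what is new

The theorem is due to Buchholz and Roberts [BR, Theorems 4.9, 5.6 and 6.2, with Proposition 5.2 and Lemma 5.3]; see also the announcement [Bu]. Theirs is the only complete proof I know.

It follows the strategy of [DHR, BF]. To obtain positive energy, one constructs products and conjugates and proves that they are covariant. One then shows that a violation of the spectrum condition in a factor persists in a product, and applies this to a charge and its conjugate. The persistence step, [BR, Lemma 6.1], is a delicate analysis of smeared, truncated, translated and boosted operators.

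There are related results under other hypotheses. Positive energy is proved by modular theory for finite-index sectors of chiral nets in [BCL], and for a model of external charges in a light cone in [BCRV]. Fusion and braiding over general posets are constructed in [B+] by means of chains of regions.

**What is new is the proof.** We show that

$$
U(tl)=\operatorname*{s-lim}_{s\to\infty}\,W_s\,U_0(tl)\,W_s^*,\qquad W_s=U(\Lambda_s)U_0(\Lambda_s)^*. \tag{1}
$$

Here $U$ and $U_0$ are the charged and vacuum representations, $l$ is a lightlike vector pointing along the localization cone, and $\Lambda_s$ are the boosts in that direction. The spectrum condition follows at once. The other parts also simplify:

| Step | In [BR] | Here |
|---|---|---|
| Positive energy | products, conjugates, their covariance, Lemma 6.1 | formula (1), which uses none of these |
| Uniqueness of $U$ | a separate limiting argument | a corollary of (1) |
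| Products and conjugates | inductive limits along sequences of cones, and independence of these sequences | one subgroup test |
| Statistics | two interpolation arguments | six points in general position |
| Geometry | eleven statements, A.1–A.8 and A.11–A.13 | Lemma 1 and one remark on boosts |

**Credit for ideas.** Several ingredients come from [BR] and are reproved here: local innerness (Lemma 2(c)), the construction of $U$, the localization argument in Step 1 of Proposition 3, and the standard cocycle formulas of §7. Formula (1) is suggested by the cocycle flow of Ceyhan and Faulkner [CF], which boosts away null energy. Expressing statistics through three charge transporters appears in [BR] and in the hopping algebra of Levin and Wen [LW].

No lemma of [BR] is assumed. Apart from textbook facts we use only the Wigner–Bargmann theorem [Ba], which [BR] also use:

> Every continuous projective unitary representation of $\widetilde{\mathcal P}=\mathbb R^4\rtimes SL(2,\mathbb C)$ lifts to a strongly continuous unitary representation.

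## 2. Setting and statement

### Regions

Let $V\subset\mathbb R^4$ be the open forward light cone. The semigroup $\mathcal S=\overline V\rtimes\mathcal L_+^\uparrow$ acts on it. "Small" elements of $\mathcal S$ are those in a suitable neighbourhood of the identity. We identify them with their lifts near the identity in $\widetilde{\mathcal S}=\overline V\rtimes SL(2,\mathbb C)$. Minkowski products are written $xy$ and Euclidean ones $v\cdot n$.

The map $v(x)=\mathbf x/x_0$ identifies the Cauchy surface $\mathsf H=\{x\in V:x^2=1\}$ with the open unit ball $\mathsf B\subset\mathbb R^3$. Let $\widehat K\subset\mathbb R^3$ be an open pointed convex cone with elliptic cross-section and apex in $\mathsf B$. The *hypercone* $C$ with *base* $K_C=\widehat K\cap\mathsf B$ is the causal completion of $K_C$ in $V$. It consists of the points of $V$ spacelike to all of $\mathsf H\setminus K_C$. In particular $v(C)\subset K_C$.

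Lorentz transformations permute the hypercones. Inclusion of hypercones means inclusion of bases, and spacelike separation, $C\perp D$, means disjointness of bases. The *directions* of $C$ are the points of the nonempty open subset $\widehat K\cap S^2$ of $S^2$. The opposite Euclidean cone defines a hypercone $C^o\perp C$, whose directions lie outside $\overline{K_C}$.

Double cones $O$ are relatively compact in $V$. Each lies in the causal completion of a relatively compact subset of $\mathsf B$.

### Observables

We have a local net of unital C\*-algebras $\mathfrak A(O)$ in its vacuum representation. For open $X\subset V$, let $\mathfrak A(X)$ be generated by the $\mathfrak A(O)$ with $O\subset X$, and put $\mathfrak R(X)=\mathfrak A(X)''$. Write $\mathfrak A=\mathfrak A(V)$ and $\mathfrak R=\mathfrak R(V)$. Let $\mathfrak A(C^\perp)$ be generated by the $\mathfrak A(D)$ with $D\perp C$.

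We use the following parts of the framework of [BR, §§2–3].

* **Vacuum.** There is a continuous unitary representation $U_0$ of the Poincaré group, with spectrum in $\overline V$, that fixes the vacuum vector $\Omega$. The maps $\alpha_\lambda=\operatorname{Ad}U_0(\lambda)$ satisfy $\alpha_\lambda(\mathfrak A(O))=\mathfrak A(\lambda O)$ for $\lambda\in\mathcal S$. The algebra $\mathfrak R$ is a factor.
* **Reeh–Schlieder property.** $\Omega$ is cyclic for every $\mathfrak A(O)$.
* **Duality.** $\mathfrak A(C^\perp)'\cap\mathfrak R=\mathfrak R(C)$ and $\mathfrak A(C)'\cap\mathfrak R=\mathfrak A(C^\perp)''$.

In [BR], $U_0$ is obtained from an $\mathcal S$-invariant state $\omega_0$ with continuous correlation functions, such that $x\mapsto\omega_0(A^*\alpha_x(B))$ continues analytically to $V+iV$ with bound $\|A\Omega\|\|B\Omega\|$. The construction is short. The isometries $A\Omega\mapsto\alpha_\lambda(A)\Omega$ are unitary by the Reeh–Schlieder property, and extend to the group by $U_0(x-y)=U_0(x)U_0(y)^*$. Replacing $A$ by $\alpha_y(A)$, $y\in V$, continues the matrix elements boundedly to $\mathbb R^4+iV$. This gives the spectrum condition for $U_0$.

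### Simple charges

A *morphism* is a unital \*-homomorphism $\sigma:\mathfrak A\to\mathfrak R$, and $\iota$ is the inclusion. Write $\sigma\simeq\tau$ if $\sigma=\operatorname{Ad}w\circ\tau$ for a unitary $w\in\mathfrak R$. We call $\sigma$ *localized in $C$* if

$$
\sigma=\iota\ \text{ on }\mathfrak A(C^\perp),\qquad \sigma(\mathfrak A(D))''=\mathfrak R(D)\ \text{ for all hypercones }D\supset C .
$$

Let $\Sigma(C)$ consist of the morphisms localized in $C$ that have an equivalent morphism localized in any prescribed hypercone. Put $\Sigma=\bigcup_C\Sigma(C)$. As in [BR], a morphism in $\Sigma$ comes with a chosen localization cone, and the *simple charge classes* are identified with $\Sigma/{\simeq}$ through the states $\omega_0\circ\sigma$.

We now recall three definitions. That the first two make sense is part of the theorem.

**Product.** Let $\mathfrak B(C)$ be the C\*-algebra generated by $\mathfrak A$ and $\mathfrak R(C)$. For $\sigma\in\Sigma$, let $\sigma_C$ be its unique homomorphic extension to $\mathfrak B(C)$ that is normal on $\mathfrak R(C)$. For $\tau\in\Sigma(C)$ put $\sigma\bullet\tau=\sigma_C\circ\tau$. The extensions used in [BR] restrict to $\sigma_C$, so this is their product.

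**Statistics.** Let $\sigma_i\in\Sigma(C_i)$, with $C_1\perp C_2$ and $\sigma_1=\operatorname{Ad}w\circ\sigma_2$, $w\in\mathfrak R$. Choose $C_3$ spacelike to both cones. By duality $w\in\mathfrak A(C_3^\perp)''$. Extend $\sigma_1$ normally to this algebra and put $\varepsilon(\sigma_1,\sigma_2)=w^*\sigma_1(w)$.

**Covariance.** A morphism $\sigma\in\Sigma$ is *covariant* if there is a strongly continuous family of unitaries $\Gamma_\lambda\in\mathfrak R$ such that, for small $\lambda,\mu\in\mathcal S$,

$$
\operatorname{Ad}\Gamma_\lambda\circ\alpha_\lambda\circ\sigma=\sigma\circ\alpha_\lambda,\qquad \Gamma_\lambda\,\alpha_\lambda(\Gamma_\mu)\in\mathbb T\,\Gamma_{\lambda\mu}. \tag{2}
$$

This is [BR, Definition 5.1] with ${}^\lambda\sigma=\operatorname{Ad}\Gamma_\lambda^*\circ\sigma$, since unitary intertwiners in $\mathfrak R$ are unique up to a phase by Lemma 2(d) below.

**Theorem (Buchholz–Roberts).**

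**A. Group structure.** For all $\sigma,\tau\in\Sigma$, the morphism $\sigma\bullet\tau$ is equivalent to an element of $\Sigma$, and its class depends only on the classes of $\sigma$ and $\tau$. We have $\sigma\bullet\tau\simeq\tau\bullet\sigma$, with equality if the localization cones are spacelike separated. Each $\Sigma(C)$ is a group, so every $\sigma\in\Sigma(C)$ has a conjugate $\bar\sigma\in\Sigma(C)$ with $\sigma\bullet\bar\sigma=\bar\sigma\bullet\sigma=\iota$. Hence $\Sigma/{\simeq}$ is an Abelian group, the dual of a compact Abelian group.

**B. Statistics.** The operator $\varepsilon(\sigma_1,\sigma_2)$ is $+1$ or $-1$. It depends only on the charge class, and is the same for the conjugate class.

**C. Symmetry and spectrum.** For covariant $\sigma$ there is a unique continuous unitary representation $U=U_\sigma$ of $\widetilde{\mathcal P}$ with

$$
\operatorname{Ad}U(\lambda)\circ\sigma=\sigma\circ\alpha_\lambda,\qquad U(\lambda)U_0(\lambda)^*\in\mathfrak R\qquad(\lambda\in\widetilde{\mathcal S}). \tag{3}
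$$

Its energy–momentum spectrum lies in $\overline V$.

**D. Stability.** Covariance is preserved by equivalence, and the covariant morphisms in $\Sigma(C)$ form a subgroup.

## 3. Two lemmas

**Lemma 1.**

(a) *If nonempty compact sets $X,Y\subset\overline{\mathsf B}$ are strictly separated by a plane, some hypercone has a base that contains $X\cap\mathsf B$ and misses $Y$. In particular, for any neighbourhood $N$ of a point $p\in S^2$ there is a hypercone $D$ with $K_D\supset\mathsf B\setminus N$, and hence $K_{D^o}\subset N$.*

(b) *If $C_1\perp C_2$, some hypercone is spacelike to both.*

(c) *For each $C$ there is a hypercone $D$ with $\lambda C\subset D$ for all small $\lambda\in\mathcal S$.*

We call the second construction in (a), with $N$ sufficiently small, *puncturing at $p$*.

*Proof.* (a) Choose a unit vector $n$ and $-1<c<c'<1$ with $v\cdot n\le c$ on $X$ and $v\cdot n\ge c'$ on $Y$. Put $a=c'n$. The circular cone

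$$
\{v:(a-v)\cdot n>\tfrac12(c'-c)\,|a-v|\}
$$

misses $Y$. It contains $X$ because $|a-v|<2$ there. For the second statement take $Y=\{p\}$ and $X=\{v\in\overline{\mathsf B}:v\cdot p\le c\}$ with $c$ close to $1$.

(b) Separate the two open convex bases by a plane $\Pi$, which necessarily meets $\mathsf B$. If their closures covered $S^2$, then $\overline{K_{C_1}}$ would contain the spherical cap on its side of $\Pi$, and hence the disc $\Pi\cap\mathsf B$. This disc would lie in the boundary of an elliptic cone, which is impossible. Puncture at an uncovered point and take $D^o$.

(c) Fix $p\in S^2\setminus\overline{K_C}$. The Lorentz group acts continuously on $\overline{\mathsf B}$, so puncturing at $p$ gives a hypercone containing $\Lambda C$ for all small $\Lambda$. It therefore suffices to treat translations $y\in\overline V$ with $y_0\le1$.

Every $x\in C$ is spacelike to a fixed $b\in\mathsf H\setminus K_C$, so $1<x^2+1<2xb\le4b_0x_0$. Thus $(x+y)^2+1\le\kappa x_0$ with $\kappa=8b_0+4$. There is also a $\delta>0$ such that, for all $x\in C$ and all $a\in\mathsf H$ with $v(a)$ near $p$,

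$$
a(x+y)\ge ax=a_0x_0\,(1-v(a)\cdot v(x))\ge\delta a_0x_0 .
$$

Hence $(x+y-a)^2\le(\kappa-2\delta a_0)x_0$. Since $a_0\to\infty$ as $v(a)\to p$, this is negative for $v(a)$ in a neighbourhood of $p$ independent of $x$ and $y$. Puncture at $p$. ∎

**Lemma 2.** *Let $\sigma\in\Sigma(C)$.*

(a) *On each hypercone algebra $\mathfrak A(D)$, $\sigma$ is implemented by a unitary of $\mathfrak R$.*

(b) *If $\sigma=\operatorname{Ad}w\circ\sigma'$ with $w\in\mathfrak R$ and $\sigma'\in\Sigma(C)$, then $w\in\mathfrak R(C)$.*

(c) *On each $\mathfrak A(O)$, $\sigma$ is implemented by a unitary of $\mathfrak R(C)$.*

(d) *$\sigma(\mathfrak A(X))''=\mathfrak R(X)$ for every open $X$ with $C\subset X\subset V$.*

*Proof.* (a) Write $\sigma=\operatorname{Ad}w\circ\sigma'$ with $\sigma'\in\Sigma(D^o)$. Then $\sigma=\operatorname{Ad}w$ on $\mathfrak A(D)$.

(b) The unitary $w$ commutes with $\mathfrak A(C^\perp)$, so duality applies.

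(c) Puncturing at a direction of $C$ gives $D\supset O$ with $D^o\subset C$. The unitary in (a) then lies in $\mathfrak R(C)$ by (b).

(d) Both sides contain $\sigma(\mathfrak A(C))''=\mathfrak R(C)$. By (c), their generating subalgebras $\sigma(\mathfrak A(O))$ and $\mathfrak A(O)$, $O\subset X$, are conjugate by unitaries of $\mathfrak R(C)$. ∎

## 4. Symmetry and spectrum: proof of C

Let $\sigma\in\Sigma(C)$ be covariant.

### Existence of $U$

By (2), the classes $\pi(\lambda)=\mathbb T\,\Gamma_\lambda U_0(\lambda)$ form a continuous local projective representation of $\mathcal S$. Its Lorentz part extends to the simply connected group $SL(2,\mathbb C)$. Its translation part extends to $\overline V$ by $\pi(x)=\pi(x/n)^n$ for large $n$, and then to a continuous homomorphism on $\mathbb R^4$ by $\pi(x-y)=\pi(x)\pi(y)^{-1}$.

The relation $\pi(\Lambda)\pi(x)\pi(\Lambda)^{-1}=\pi(\Lambda x)$ holds for small $\Lambda$ and small $x\in\overline V$. These generate the two groups, so it holds always. By the Wigner–Bargmann theorem, $\pi$ lifts to a unitary representation $U$ of $\widetilde{\mathcal P}$. The elements of $\widetilde{\mathcal S}$ satisfying (3) form a semigroup containing all small elements, so they exhaust $\widetilde{\mathcal S}$.

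From now on $U$ is any continuous representation satisfying (3), and $\Gamma_\lambda=U(\lambda)U_0(\lambda)^*$. Then (2) holds on all of $\widetilde{\mathcal S}$, without the phase. Its first equation shows:

$$
\text{if $\sigma$ fixes $A$ and $\alpha_\lambda(A)$, then $\Gamma_\lambda$ commutes with $\alpha_\lambda(A)$.} \tag{4}
$$

For a Lorentz transformation $\Lambda$ and a hypercone $D$, (4) and duality give

$$
\Gamma_\Lambda\in\mathfrak R(D)\quad\text{whenever}\quad C\cup\Lambda C\subset D. \tag{5}
$$

### The limit formula

Choose a Lorentz frame in which $K_C$ has apex $0$. Let $p$ be any direction of $C$ and put $l=(1,p)$. Let $\Lambda_s$ be the one-parameter group of boosts along $p$, so that $\Lambda_sl=e^sl$.

For $s\ge0$ and $x\in V$, the spatial part of $\Lambda_sx$ is $\mathbf x+cp$, where

$$
c=x_0\sinh s+(\mathbf x\cdot p)(\cosh s-1)\ge0 .
$$

By convexity, $\Lambda_sC\subset C$. So (5) gives $W_s:=\Gamma_{\Lambda_s}\in\mathfrak R(C)$ for $s\ge0$. For $t\ge0$ put $M_t=\mathfrak R(C+[0,t]\,l)$. Then

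$$
\alpha_{\Lambda_s}(M_{e^{-s}t})\subset M_t\qquad(s\ge0). \tag{6}
$$

**Proposition 3.** *For small $t\ge0$ we have $\Gamma_{tl}\in M_t$. For all real $t$, formula (1) holds.*

*Proof.* By Lemma 1(c) we can choose a hypercone $D$, a double cone $O$ and $t_0>0$ with

$$
C+[0,t_0]\,l\subset D,\qquad \overline O-[0,t_0]\,l\subset D^o .
$$

Let $0\le t\le t_0$ and $k=tl$. Then $M_t$ commutes with $\mathfrak A(O)$ by locality. So does $\Gamma_k$, by (4), because $\sigma$ fixes $\mathfrak A(O)$ and $\mathfrak A(O-k)$ pointwise.

We use the following observation twice.

> (∗) If unitaries $T_s$ tend strongly to $1$ and every $\alpha_{\Lambda_s}(T_s)$ commutes with $\mathfrak A(O)$, then $\alpha_{\Lambda_s}(T_s)\to1$ strongly.

Indeed, for $A\in\mathfrak A(O)$, invariance of $\Omega$ gives
$$
\|(\alpha_{\Lambda_s}(T_s)-1)A\Omega\|\le\|A\|\,\|(T_s-1)\Omega\|,
$$
and the vectors $A\Omega$ are dense.

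*Step 1: localization.* The relation $U(\Lambda_s)U(e^{-s}k)=U(k)U(\Lambda_s)$ and its analogue for $U_0$ give

$$
\alpha_{\Lambda_s}(\Gamma_{e^{-s}k})=Z_s\Gamma_k,\qquad Z_s=W_s^*\,U(k)W_sU(k)^* .
$$

By (3) and Lemma 2(d),

$$
U(k)\,\mathfrak R(C)\,U(k)^*=\sigma(\alpha_k(\mathfrak A(C)))''\subset M_t ,
$$

so $Z_s\in M_t$. Thus $Z_s\Gamma_k$ commutes with $\mathfrak A(O)$, and (∗) gives $Z_s\Gamma_k\to1$. Hence $\Gamma_k^*=\lim Z_s\in M_t$.

*Step 2: the limit.* By Lemma 2(a), $\sigma$ extends to a unitarily implemented map on $\mathfrak R(D)$. By Lemma 2(d), this extension maps each $M_r$, $0\le r\le t_0$, onto itself. Step 1, applied to $e^{-s}t$, lets us define

$$
T_s=\sigma^{-1}(\Gamma_{e^{-s}k}^*)\in M_{e^{-s}t},
$$

and $T_s\to1$ strongly. By (6), $\alpha_{\Lambda_s}(T_s)\in M_t$, so (∗) gives $\alpha_{\Lambda_s}(T_s)\to1$.

By (6) and normality, the identity $\sigma\circ\alpha_{\Lambda_s}=\operatorname{Ad}U(\Lambda_s)\circ\sigma$ extends to $M_{e^{-s}t}$. Therefore

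$$
W_sU_0(k)W_s^*\,U(k)^*=U(\Lambda_s)\,\Gamma_{e^{-s}k}^*\,U(\Lambda_s)^*=\sigma(\alpha_{\Lambda_s}(T_s))\longrightarrow1
$$

strongly. This is (1) for $0\le t\le t_0$. Taking powers and adjoints of these unitaries gives (1) for all $t$. ∎

### Spectrum

Let $f\in L^1(\mathbb R)$ satisfy $\int f(t)e^{itr}dt=0$ for all $r\ge0$. The vacuum spectrum condition gives $\int f(t)U_0(tl)\,dt=0$. By (1) and dominated convergence, $\int f(t)U(tl)\,dt=0$. So the generator of $U(tl)$ is nonnegative.

By Lorentz covariance the same holds for every future lightlike $l$. The spectrum of $U$ therefore lies in $\bigcap_l\{q:ql\ge0\}=\overline V$.

### Uniqueness

Let $U'$ also satisfy (3). For $\Lambda\in SL(2,\mathbb C)$, the operator $U'(\Lambda)U(\Lambda)^*$ lies in $\mathfrak R$ and commutes with $\sigma(\mathfrak A)''=\mathfrak R$, so it is a scalar. These scalars form a character of $SL(2,\mathbb C)$, which must be trivial.

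Now (1) gives $U'(tl)=U(tl)$ for $l=(1,p)$ and every direction $p$ of $C$. These vectors span $\mathbb R^4$, so $U'=U$. ∎

## 5. The group of charges: proof of A

**Products are defined.** Let $\sigma\in\Sigma$ and let $C$ be any hypercone. For each $O$, puncturing at a direction of $C^o$ gives a hypercone containing $C\cup O$. By Lemma 2(a), one unitary implements $\sigma$ on both $\mathfrak A(C)$ and $\mathfrak A(O)$. It defines an extension to $C^*(\mathfrak R(C),\mathfrak A(O))$, the only one that is normal on $\mathfrak R(C)$.

These isometric extensions are compatible as $O$ increases, and they define $\sigma_C$. By uniqueness, $\sigma_D$ restricts to $\sigma_C$ when $C\subset D$. If $\tau\in\Sigma(C)$, then $\tau(\mathfrak A)\subset\mathfrak B(C)$ by Lemma 2(c), so $\sigma\bullet\tau$ is defined.

**$\Sigma(C)$ is a group.** Let $G(C)$ consist of the automorphisms of $\mathfrak B(C)$ that map $\mathfrak R(C)$ onto itself and are implemented on each $\mathfrak A(O)$ by a unitary of $\mathfrak R(C)$. This is a group: if $\beta,\gamma$ are implemented on $\mathfrak A(O)$ by $u,w$, then $\beta^{-1}\gamma$ is implemented there by $\beta^{-1}(u^*w)$.

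An element of $G(C)$ is automatically normal on $\mathfrak R(C)$, so it is determined by its restriction to $\mathfrak A$. That restriction is localized in $C$, by locality and the proof of Lemma 2(d). Conversely, for $\sigma\in\Sigma(C)$ we have $\sigma_C(\mathfrak R(C))=\mathfrak R(C)$, and Lemma 2(c) shows that $\sigma_C$ has range $\mathfrak B(C)$ and belongs to $G(C)$.

We may thus regard $\Sigma(C)$ as a subset of $G(C)$ containing $\iota$, with $\bullet$ given by composition. It remains to show that for $\sigma,\tau\in\Sigma(C)$ the morphism $\sigma^{-1}\tau$ can be transported to any hypercone $C_1$.

First, there are hypercones $C_2$ and $D$ with

$$
C_2\subset C_1,\qquad C\cup C_2\subset D. \tag{7}
$$

To find them, fix $p\in S^2\setminus\overline{K_C}$. Lemma 1(a) gives a subcone $C_2\subset C_1$ with base close to a direction $q\ne p$ of $C_1$. Then puncture at $p$.

Choose $\sigma'=\operatorname{Ad}u\circ\sigma$ and $\tau'=\operatorname{Ad}w\circ\tau$ in $\Sigma(C_2)$. By Lemma 2(b), $u,w\in\mathfrak R(D)$. Products and inverses computed in $G(D)$ restrict to those computed in $G(C)$ or $G(C_2)$, and in $G(D)$ we have

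$$
\sigma'^{-1}\tau'=\operatorname{Ad}\big(\sigma^{-1}(u^*w)\big)\circ\sigma^{-1}\tau .
$$

The left side is localized in $C_2$, hence in $C_1$. So $\sigma^{-1}\tau\in\Sigma(C)$, and $\Sigma(C)$ is a group.

**Products respect classes.** Replacing $\sigma$ by $\operatorname{Ad}u\circ\sigma$ changes $\sigma\bullet\tau$ by $\operatorname{Ad}u$. If $\tau$ and $\operatorname{Ad}w\circ\tau$ have localization cones in a common hypercone $D$, replacing one by the other changes $\sigma\bullet\tau$ by $\operatorname{Ad}\sigma_D(w)$. By (7), any two representatives of a class are related by two such replacements.

We can therefore move both factors into one $\Sigma(C)$. This shows that $\sigma\bullet\tau$ is equivalent to an element of $\Sigma$, and that $\Sigma/{\simeq}$ is a quotient group of $\Sigma(C)$.

**Commutativity.** Let $\sigma\in\Sigma(C_1)$ and $\tau\in\Sigma(C_2)$ with $C_1\perp C_2$. On $\mathfrak A(O)$ they are implemented by commuting unitaries $u\in\mathfrak R(C_1)$ and $w\in\mathfrak R(C_2)$. Since $\sigma_{C_2}(w)=w$ and $\tau_{C_1}(u)=u$,

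$$
\sigma\bullet\tau=\operatorname{Ad}(wu)=\operatorname{Ad}(uw)=\tau\bullet\sigma\quad\text{on }\mathfrak A(O).
$$

As $O$ is arbitrary, the two products are equal. Any two classes have spacelike separated representatives, so $\Sigma/{\simeq}$ is Abelian. With the discrete topology, it is the dual of its compact character group. ∎

## 6. Statistics: proof of B

Fix a morphism $\rho$ in the given class. For morphisms $\sigma_i=\operatorname{Ad}w_i\circ\rho\in\Sigma(C_i)$, put $w_{ij}=w_iw_j^*$. Call $(1,2,3)$ a *triple* if $C_1,C_2,C_3$ are mutually spacelike. By Lemma 1(b), every spacelike pair belongs to a triple.

On $\mathfrak A(C_3^\perp)$ we have $\sigma_1=\operatorname{Ad}w_{13}$. So the normal extension in the definition of $\varepsilon(\sigma_1,\sigma_2)$ exists, and the value obtained with $C_3$ is

$$
e(1,2,3)=w_{12}^*\operatorname{Ad}w_{13}(w_{12})=w_{23}\,w_{12}\,w_{31}. \tag{8}
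$$

**Replacement rule.** *If some hypercone $E\supset C_3\cup C_4$ is spacelike to $C_1$ and $C_2$, then $e(1,2,3)=e(1,2,4)$.*

Indeed, $w_{14}=w_{13}w_{34}$, and $w_{34}\in\mathfrak R(E)$ commutes with $w_{12}\in\mathfrak A(E)'$.

**The value is a scalar.** Puncturing at a direction of $C_3$ gives $D\supset C_1\cup C_2$ with $D^o\subset C_3$. By the rule we may replace $C_3$ by $D^o$. Then $e=w^*\sigma_1(w)$, where $w=w_{12}\in\mathfrak R(D)$ and $\sigma_1$ is regarded as an element of $G(D)$.

In that group $\sigma_1$ commutes with $\sigma_2$, hence with $\sigma_1\sigma_2^{-1}=\operatorname{Ad}w$. Thus $\operatorname{Ad}\sigma_1(w)=\operatorname{Ad}w$, and $e\in\mathfrak A'\cap\mathfrak R=\mathbb C1$.

**Conjugates give the same value.** Commutativity also gives $\sigma_1^{-1}=\operatorname{Ad}w^*\circ\sigma_2^{-1}$. From $\sigma_1(w)=ew$ we get $w\,\sigma_1^{-1}(w^*)=e$.

**All triples give the same value.** Since (8) is a scalar, it is invariant under cyclic permutations. So the replacement rule applies to each of the three entries. In particular, any cone of a triple may be replaced by a subcone.

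Given triples $(1,2,3)$ and $(4,5,6)$, choose directions $p_i$ of $C_i$, $1\le i\le6$, with no four coplanar. This is possible because the sets of directions are open. Shrink each $C_i$ so that its base lies close to $p_i$.

Opposite edges of a tetrahedron are strictly separated by a plane. So, once the bases are small enough, Lemma 1(a) gives for any four distinct indices $i,j,m,n$ a hypercone containing $C_i\cup C_j$ and spacelike to $C_m$ and $C_n$. Hence

$$
e(1,2,3)=e(4,2,3)=e(4,5,3)=e(4,5,6).
$$

Thus $e$ depends only on the class. Finally, (8) gives $e(2,1,3)=e(1,2,3)^*$. So the phase $e$ is real, and $e=\pm1$. ∎

## 7. Stability of covariance: proof of D

If $\Gamma_\lambda$ satisfies (2) for $\sigma$, then $w\Gamma_\lambda\alpha_\lambda(w^*)$ satisfies it for $\operatorname{Ad}w\circ\sigma$. Also, $\iota$ is covariant. It remains to show that $\sigma^{-1}\tau$ is covariant whenever $\sigma,\tau\in\Sigma(C)$ are.

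By Lemma 1(c), choose hypercones $C=D_0\subset D_1\subset D_2\subset D_3$ with $\lambda D_i\subset D_{i+1}$ for small $\lambda$.

**For small $\lambda$, the cocycles of $\sigma$ and $\tau$ lie in $\mathfrak R(D_2)$.** Choose a basis $l_1,\dots,l_4$ of $\mathbb R^4$ consisting of lightlike vectors as in Proposition 3. Let $z=\sum t_il_i$ with small $t_i\ge0$, and let $x\in\overline V$ be small. The cocycle identity writes both $\Gamma_z$ and $\alpha_x(\Gamma_z)$ as products of factors

$$
\alpha_y(\Gamma_{t_il_i})\in\mathfrak R(C+y+[0,t_i]\,l_i)\subset\mathfrak R(D_1),
$$

with $y\in\overline V$ small.

Every small $x\in\overline V$ is a difference $z-z'$ of two such sums, so $\Gamma_x=\Gamma_z\,\alpha_x(\Gamma_{z'})^*\in\mathfrak R(D_1)$. By (5), $\Gamma_\Lambda\in\mathfrak R(D_1)$ for small $\Lambda$. Hence $\Gamma_{(x,\Lambda)}=\Gamma_x\,\alpha_x(\Gamma_\Lambda)\in\mathfrak R(D_2)$.

**A cocycle for $\rho=\sigma^{-1}\tau$.** Regard $\sigma$ as an automorphism of $\mathfrak B(D_3)$. It maps $\mathfrak R(D_2)$ onto itself and is unitarily implemented there. For small $\lambda$ we have $\alpha_\lambda(\mathfrak R(D_2))\subset\mathfrak R(D_3)$, so normality extends $\sigma\circ\alpha_\lambda=\operatorname{Ad}U_\sigma(\lambda)\circ\sigma$ to $\mathfrak B(D_2)$.

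By the preceding step, $U_\tau(\lambda)U_\sigma(\lambda)^*\in\mathfrak R(D_2)$. Therefore

$$
\Gamma^\rho_\lambda=\sigma^{-1}\big(U_\tau(\lambda)U_\sigma(\lambda)^*\big)
$$

is a strongly continuous family of unitaries in $\mathfrak R(D_2)$. For small $\lambda,\mu$ and $A\in\mathfrak A$,

$$
\begin{aligned}
\sigma\big(\Gamma^\rho_\lambda\,\alpha_\lambda(\Gamma^\rho_\mu)\big)&=U_\tau(\lambda\mu)U_\sigma(\lambda\mu)^*=\sigma(\Gamma^\rho_{\lambda\mu}),\\
\sigma\big(\operatorname{Ad}\Gamma^\rho_\lambda(\alpha_\lambda(\rho(A)))\big)&=\operatorname{Ad}U_\tau(\lambda)(\tau(A))=\sigma\big(\rho(\alpha_\lambda(A))\big).
\end{aligned}
$$

Cancelling $\sigma$ gives (2) for $\rho$. This completes the proof of the theorem. ∎
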